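\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{{\bf Hawking Emission and the Optimal\\ Generalized Second Law}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A black hole exchanges radiation with its surroundings across a
potential barrier, and the exchange is almost always irreversible.  The
Generalized Second Law (GSL) says that the total entropy $S$, which is
$S_{\mathrm{bh}}=A/4$ plus the entropy outside the hole, cannot
decrease.  It does not say by how much $S$ must increase.

Bekenstein \cite{Bek} proposed the law, and Hawking's discovery of
thermal emission \cite{Haw} made it consistent.  Page's review
\cite{Page06} gives the exact rate of increase for free fields emitted
into empty space.  For other environments it gives $\Delta S\ge0$, which
Zurek and Thorne \cite{ZT} argued for and Frolov and Page \cite{FP}
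proved for quasistationary semiclassical holes.  Frolov and Page also
computed $\Delta S$ for a thermal incoming mode, but their general bound
discards the correlations between the escaping and the absorbed radiation
and is generically not attained.  Wall \cite{Wall} later proved the GSL
for rapidly changing fields and arbitrary horizon slices, and further
versions have followed \cite{FS,RV}.  These works widen the range over
which the sign of $\Delta S$ is known.  They do not minimize $\Delta S$
over the radiation that can be sent in.

That minimum is found here, for the free bosons and fermions of
\cite{Page06} around any nonextremal Kerr-Newman hole.  The incoming
spectrum and the incoming entropy are both prescribed.  The radiation may
otherwise be in any state, entangled among its modes and with anything
else outside the hole.  The answer, Eq.~(\ref{exact}), contains both the
empty-space formula and the GSL as special cases.  It also gives an
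explicit positive floor for the entropy production of a rotating hole, and
a least entropy cost for evaporation in a finite time.

The main step is an entropy inequality for a Gaussian channel whose input
is correlated with an arbitrary quantum system.  The closest earlier result
is the conditional entropy power inequality of De Palma and Trevisan
\cite{DT}.  It applies to bosons and is optimal when the particle number is
unconstrained, whereas here the particle number must be fixed, because it
determines the change in the area.  Sharp multimode bosonic inequalities
were recently obtained by OpenAI \cite{OAI}, Beigi and Mehrabi \cite{BM},
and Gao and Adesso \cite{GA}, but they do not condition on an arbitrary
outside system.  The sharp conditional inequality at fixed mean particle
number appears to be new for both statistics, and its proof below uses none
of those results.

\section{Hawking Emission Formulae with Incoming Radiation}

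As in \cite{Page06,FP}, we use Planck units and divide the fields into
narrow wave packet modes.  A mode has frequency $\omega$, axial angular
momentum $m$, charge $q$, and absorption probability $\Gamma$.  For a hole
with temperature $T$, angular velocity $\Omega$, and potential $\Phi$, put
\begin{equation}
x=\frac{\omega-m\Omega-q\Phi}{T},\qquad
\eta=1-\Gamma,\qquad
N=\frac{\Gamma}{e^x\mp1}.
\end{equation}
Upper signs always refer to bosons and lower signs to fermions.  We take
$x\ne0$ and $\Gamma\ne0,1$, so that $N>0$.  Superradiant modes are bosonic
modes with $x<0$ and $\eta>1$.

The annihilation operator $a$ of an incoming mode is scattered into
\begin{equation}
a_{\mathrm{out}}=\sqrt{\eta}\,a+y,\qquad
\langle y^\dagger y\rangle=N,\qquad
\langle yy^\dagger\rangle=e^xN,
\label{scatter}
\end{equation}
where $y$ comes from a thermal horizon mode independent of everything sent
in \cite{Haw,PW,FP}.  A mean incoming particle number $n$ therefore becomes
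\begin{equation}
n'=\eta n+N,\qquad 1\pm n'=\eta(1\pm n)+e^xN.
\label{nprime}
\end{equation}
By the first law, the hole gains the entropy $x(n-n')$.

The largest entropy of a mode with mean number $n$ is the thermal value
$s(n)=\pm(1\pm n)\ln(1\pm n)-n\ln n$.  An independent thermal mode produces
the total entropy \cite{FP}
\begin{equation}
\sigma(n)=s(n')-s(n)+x(n-n')\ \ge\ 0 .
\label{sigma}
\end{equation}
At $n=0$ this is $\pm\ln(1\pm N)+N\ln[(1\pm N)/(\Gamma\pm N)]$, which is
the integrand of the total entropy rate in \cite{Page06}.

Now let a finite set $I$ of incoming modes $I_1,I_2,\dots$, with finite
mean numbers $n_k$, scatter into the set $O$ of outgoing modes $O_k$.  Let
$R$ be the rest of the exterior, such as the apparatus that prepared the
radiation, or Hawking quanta stored from earlier times.  The state of $IR$
is arbitrary, except that it commutes with the fermion parity.  In terms of
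the conditional entropy $S(I|R)=S(IR)-S(R)$,
\begin{equation}
\Delta S=S(O|R)-S(I|R)+\sum_k x_k(n_k-n'_k).
\label{DS}
\end{equation}
(If $S(R)$ is infinite, $S(I|R)$ means $S(I)$ minus the mutual information
of $I$ and $R$.)

It is convenient to measure the incoming entropy by its deficits,
\begin{equation}
\delta_k=s(n_k)-S(I_k|RI_1\cdots I_{k-1}),\qquad
\delta=\sum_k\delta_k=\sum_k s(n_k)-S(I|R).
\label{deficit}
\end{equation}
Here the modes may be taken in any order, and $0\le\delta_k\le2s(n_k)$.
The total deficit vanishes only when the modes are thermal and independent
of each other and of $R$.

\section{The Optimal Generalized Second Law}

For $0\le u\le1$ and $0<v<1$, define the linear functions
\begin{equation}
w=1-u\pm u,\quad
L_n=(1-u)n+u(1\pm n),\quad
E_v=(1-u)v+u(1-v),
\end{equation}
and for a function $C(u)$ with $0\le C\le L_n$, let
\begin{equation}
D_n[C]=-\int_0^1\frac{du}{w^2}\,\ln\left(1-\frac{w^2C}{L_n}\right).
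\label{D}
\end{equation}
We shall see that $D_n[c/E_v]$ is the deficit of a mode in a Gaussian state
with one partner mode in $R$.  The parameter $v$ fixes the occupation of
the partner, and $c$ is the square of the correlation.  For each mode and
each $\lambda\in[0,1]$, set
\begin{equation}
W(\lambda)=\sup_{v,c}
\left\{D_{n'}[\eta c/E_v]-\lambda D_n[c/E_v]\right\},
\label{W}
\end{equation}
where $0<v<1$ and $0\le c<\min\{nv,(1\pm n)(1-v)\}$.  If $n(1\pm n)=0$, set
$W=0$.

\medskip\noindent
{\bf Theorem.} {\it For every incoming state and all $\lambda_k\in[0,1]$,
\begin{equation}
\Delta S\ \ge\ \sum_k\left[\sigma_k(n_k)+(1-\lambda_k)\delta_k
-W_k(\lambda_k)\right].
\label{main}
\end{equation}
Over all systems $R$ and all states with given $n_k$ and given total
deficit $\delta$,}
\begin{equation}
\inf\Delta S=\sum_k\sigma_k(n_k)
+\max_{0\le\lambda\le1}\Big[(1-\lambda)\delta-\sum_kW_k(\lambda)\Big].
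\label{exact}
\end{equation}

Thus a minimization over all entangled states is reduced to a problem in
two real variables for each mode.

The theorem rests on a statement about one mode.  If
$\delta=s(n)-S(I|R)$ and $\delta'=s(n')-S(O|R)$ are its deficits before and
after scattering, then
\begin{equation}
\sup\,(\delta'-\lambda\delta)=W(\lambda).
\label{one}
\end{equation}
The supremum is over all $R$ and all states with mean number $n$, and it is
approached by Gaussian states of a thermal mode and one partner.  This is
proved in Section 4.

To deduce (\ref{main}), expand $S(O|R)$ by the chain rule.  Scattering the
earlier modes cannot increase the information they hold about $O_k$, so
\[
S(O_k|RO_1\cdots O_{k-1})\ge S(O_k|RI_1\cdots I_{k-1}).
\]
By (\ref{one}), the right side is at least
$s(n'_k)-\lambda_k\delta_k-W_k(\lambda_k)$.  Inserting this in (\ref{DS})
gives (\ref{main}).  Products of the optimizing two-mode states approach
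equality.

To deduce (\ref{exact}), call its left side $P(\delta)$.  This function is
convex, since one may mix two preparations and record the choice in $R$.
By the last paragraph, the lines on the right of (\ref{exact}) are exactly
the supporting lines of $P$ with slopes in $[0,1]$.  No negative slope is
needed, because $W_k(1)=0$ (see below), so that $P$ is least at $\delta=0$.
No slope above $1$ is needed either.  Indeed, enlarging $R$ to purify the
optimizers for $\lambda=0$ raises $\delta$ to its maximum $2\sum_ks(n_k)$
without raising $S(O|R)$, so $P(\delta)-\delta$ is least at that endpoint.
This gives (\ref{exact}).

A fully explicit consequence of the theorem is
\begin{equation}
\Delta S\ \ge\ \sum_k\left[\sigma_k(n_k)+\gamma_k\delta_k\right],\qquad
\gamma=\min\left\{\frac{N}{n'},\ \frac{e^xN}{1\pm n'}\right\}>0.
\label{linear}
\end{equation}
Here $N/n'$ is the fraction of the outgoing quanta that are emitted
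spontaneously.  To see (\ref{linear}), note that (\ref{nprime}) gives
$\eta L_n/L_{n'}\le1-\gamma$.  Convexity of the integrand in (\ref{D}) then
gives $D_{n'}[\eta C]\le(1-\gamma)D_n[C]$, so $W(\lambda)=0$ for
$\lambda\ge1-\gamma$.

No $\gamma_k$ with $n_k(1\pm n_k)>0$ can be increased.  For small $c$ one
has $D_n[c/E_v]\simeq c\int du/(L_nE_v)$, and this integral is dominated by
$u=0$ as $v\to0$ and by $u=1$ as $v\to1$.  The ratio $\delta'/\delta$ tends
in these limits to $\eta n/n'$ and $\eta(1\pm n)/(1\pm n')$, the larger of
which is $1-\gamma$.

Two special cases have precedents.  Dropping the $\delta_k$ from
(\ref{linear}) leaves an instance of the standard Gaussian extremality of
conditional entropy \cite{EW}.  For one bosonic mode with $n'=n$ one has
$\gamma=\Gamma$, the relaxation bound of De Palma and Huber \cite{DH}.

\section{Proof for a Single Mode}

The proof follows the tradition of Stam \cite{Stam} and of K\"onig and
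Smith \cite{KS}, in which the derivative of an entropy is a Fisher
information.  We use a one-parameter family of the monotone quantum Fisher
informations of \cite{Petz,LR}.  The new step is to replace the mode
gradually by Gaussian noise whose correlations are matched to that whole
family.  This does not raise $\delta$, and it lowers $\delta'$ by an
arbitrarily small amount.

If $n(1\pm n)=0$, the mode is in a pure number state and $\delta=\delta'=0$,
so assume otherwise.  Write $L=L_n$ and $L'=L_{n'}$.  By (\ref{nprime}),
$L'-\eta L$ is bounded below by a positive constant.  For fermions, test
operators $F$ are odd, and $[\ ,\ ]$ denotes the anticommutator.

\medskip\noindent
(1) {\it Regular states.}
The deficit is the relative entropy of the state $\rho$ with respect to the
product of a thermal state and $\rho_R$.  By monotonicity and lower
semicontinuity, $\delta$ and $\delta'$ are the limits of their values when
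$R$ is compressed to larger and larger finite dimensions (respecting
parity).  So we take $R$ finite dimensional.  The entropies are then
continuous at bounded mean particle number \cite{Winter}.

We may therefore take $\rho$ to be a state of bounded particle number,
mixed with a little of a thermal state times the maximally mixed state of
$R$.  The temperature of the admixture is chosen to keep the mean equal to
$n$.

\medskip\noindent
(2) {\it A measure of correlation.}
For $0<u<1$, give the operators on the mode and $R$ the inner product
\[
(F_1,F_2)_u=(1-u)\langle F_1^\dagger F_2\rangle
+u\langle F_2F_1^\dagger\rangle ,
\]
and complete in these equivalent norms.  Define
\begin{equation}
Z_\rho(u)=\sup\left\{\frac{|\langle a^\dagger F\rangle|^2}{\|F\|_u^2}\ :\
\langle[F,a^\dagger]\rangle=0\right\}.
\label{Z}
\end{equation}

Equip the subspace allowed in (\ref{Z}) with the squared norm
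$\langle F^\dagger F+FF^\dagger\rangle$.  The form
$\langle F^\dagger F\rangle$ is then represented by an operator $V$ with
$0\le V\le1$, and the functional $\langle a^\dagger F\rangle$ by a vector.
The supremum is the expectation of $[(1-u)V+u(1-V)]^{-1}$ in that vector.
By the spectral theorem there is a positive measure $\mu$ with
\begin{equation}
Z_\rho(u)=\int\frac{d\mu(v)}{E_v(u)},\qquad
\int\frac{d\mu}{v}\le n,\qquad
\int\frac{d\mu}{1-v}\le1\pm n .
\label{adm}
\end{equation}
The two inequalities follow from Fatou's lemma and the Cauchy-Schwarz
bounds $Z_\rho\le n/(1-u)$ and $Z_\rho\le(1\pm n)/u$.  Call a function of
the form (\ref{adm}) {\it admissible}.  It is convex in $u$, so it is at
most $L$.

We need a second description of $Z=Z_\rho$.  Put
\[
X=(1\pm n)a\rho-n\rho a,\qquad Y=\rho a\mp a\rho .
\]
In an eigenbasis of $\rho$, with eigenvalues $p_i>0$, one has
$\|F\|_u^2=\sum e_{ij}|F_{ij}|^2$, where $e_{ij}=(1-u)p_j+up_i$.  Let
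$\hat X_{ij}=X_{ij}/e_{ij}$ and $\hat Y_{ij}=Y_{ij}/e_{ij}$, and let
$H=\|\hat X\|_u^2$ and $G=\|\hat Y\|_u^2$.  Direct substitution gives
\[
L\hat Y=a-w\hat X,\qquad (a,\hat X)_u=0,\qquad \|a\|_u^2=L,
\]
so $L^2G=L+w^2H$.

The constraint in (\ref{Z}) is $(\hat Y,F)_u=0$, and when it holds,
$(\hat X,F)_u=\langle a^\dagger F\rangle$.  Hence $Z$ is the squared norm
of the part of $\hat X$ orthogonal to $\hat Y$, namely
$Z=H-w^2H^2/(L^2G)=LH/(L+w^2H)$.  Equivalently,
\begin{equation}
G=\frac{1}{L-w^2Z},\qquad \frac{H}{L}=\frac{Z}{L-w^2Z}.
\label{GH}
\end{equation}

\medskip\noindent
(3) {\it Adding Gaussian noise.}
Introduce finitely many independent thermal partner modes $b_\nu$,
normalized by
\[
\langle b_\nu^\dagger b_\nu\rangle=v_\nu,\qquad
\langle b_\nu b_\nu^\dagger\rangle=1-v_\nu,\qquad
g_\nu\equiv[b_\nu,b_\nu^\dagger]=1-v_\nu\mp v_\nu .
\]
For bosons, $b_\nu$ is a multiple of an annihilation operator if
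$v_\nu<1/2$ and of a creation operator if $v_\nu>1/2$.  We avoid
$v_\nu=1/2$.

For $0\le\theta\ne1$, let $y$ belong to one further mode, with
$[y,y^\dagger]=1-\theta$.  Let $y$ and the $b_\nu$ be jointly Gaussian,
invariant under a common phase rotation, and independent of $\rho$, with
$\langle b_\nu^\dagger y\rangle=z_\nu=\sqrt{c_\nu}$.  Let $\tilde\rho$ be
the state of the mode $\tilde a=\sqrt\theta\,a+y$ together with $R$ and the
partners.  We claim that
\begin{equation}
C\ \le\ Z_{\tilde\rho}\ \le\ \theta Z_\rho+C,\qquad
C(u)\equiv\sum_\nu\frac{c_\nu}{E_{v_\nu}(u)} .
\label{stam}
\end{equation}

The lower bound comes from the test operator
$F=\sum z_\nu b_\nu/E_{v_\nu}$.  For the upper bound, let $F$ be built from
the mode $\tilde a$, the partners, and $R$.  Put
$f=\langle[F,\tilde a^\dagger]\rangle$ and
$f_\nu=\langle[F,b_\nu^\dagger]\rangle/g_\nu$.  Wick's theorem gives
\begin{equation}
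\langle y^\dagger F\rangle=\langle y^\dagger y\rangle f+\sum_\nu z_\nu f_\nu,
\qquad
\langle b_\nu^\dagger F\rangle=z_\nu f+v_\nu f_\nu .
\label{wick}
\end{equation}
(For bosons, check this on Weyl operators and extend it by continuity.)

Suppose $f=0$, and let $F_0$ be the average of $F$ over $y$ and the
partners.  Since $[F,a^\dagger]=\sqrt\theta\,[F,\tilde a^\dagger]$, the
operator $F_0$ obeys the constraint in (\ref{Z}).  It is the orthogonal
projection of $F$ on the operators of $a$ and $R$.  The $b_\nu$ are
orthogonal to those operators and to one another, with
$\|b_\nu\|_u^2=E_{v_\nu}$ and $(b_\nu,F)_u=E_{v_\nu}f_\nu$.  Therefore
\[
\|F\|_u^2\ge\|F_0\|_u^2+\sum_\nu E_{v_\nu}|f_\nu|^2,\qquad
\langle\tilde a^\dagger F\rangle
=\sqrt\theta\,\langle a^\dagger F_0\rangle+\sum_\nu z_\nu f_\nu .
\]
The Cauchy-Schwarz inequality now gives (\ref{stam}).

Neither step (2) nor this argument needs $R$ to be finite dimensional, so
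$R$ may already contain partner modes.  The black hole scattering
(\ref{scatter}) is the case $\theta=\eta$ with no new partners, and so it
obeys
\begin{equation}
Z'\le\eta Z ,
\label{contract}
\end{equation}
where $Z$ and $Z'$ refer to the states before and after scattering.

\medskip\noindent
(4) {\it The derivative of the deficit.}
For $0\le\theta<1$, choose $\langle y^\dagger y\rangle=(1-\theta)n$, which
preserves the mean number, and call the resulting state $\rho_{\theta,c}$.
The Gaussian state of $y$ and the partners exists and has no zero
eigenvalue when its matrices of second moments in the two operator
orderings are positive definite.  By Schur complements, this means
\[
C(0)<(1-\theta)n,\qquad C(1)<(1-\theta)(1\pm n).
\]
Comparison of the noise moments shows that scattering takes
$\rho_{\theta,c}$ to $\rho'_{\theta,\eta c}$, the state made in the same way
from the scattered state $\rho'$ and the number $n'$.

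Consider a path with $\dot\theta=-\theta$ and $\dot c_\nu=c_\nu^0-c_\nu$,
where either every $c_\nu>0$ or every $c^0_\nu=0$.  Let
$C^0=\sum c_\nu^0/E_{v_\nu}$.  We claim that the deficit of
$\rho_{\theta,c}$, conditioned on $R$ and the partners, obeys
\begin{equation}
\frac{d\delta}{dt}=\int_0^1\frac{C^0-Z}{L-w^2Z}\,du ,
\label{rate}
\end{equation}
where $Z$ belongs to $\rho_{\theta,c}$.  In deriving this we write $\rho$
and $a$ for the current state and mode.  The state of $R$ and the partners
is constant, so $\dot\delta=\mathrm{tr}(\dot\rho\ln\rho)$.  We shall use
the elementary integral
\begin{equation}
\frac{\ln(\alpha p_j/\beta p_i)}{\alpha p_j-\beta p_i}
=\int_0^1\frac{du}{[(1-u)\beta+u\alpha]\,e_{ij}} .
\label{log}
\end{equation}

The part of the motion with $c^0=0$ is thermal damping,
$\dot\rho=-\frac12(a^\dagger X-Xa^\dagger)+\mathrm{h.c.}$  It gives
$\dot\delta=-\sum X_{ij}a_{ij}^*\ln(p_j/p_i)$.  Since
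$\mathrm{tr}(Xa^\dagger)=0$, the argument of the logarithm may be
multiplied by $(1\pm n)/n$.  As $X_{ij}=[(1\pm n)p_j-np_i]a_{ij}$,
Eq.~(\ref{log}) gives $\dot\delta=-\int(H/L)\,du$.

The remaining motion changes the $c_\nu$ at fixed $\theta$.  Take one
partner and drop its label.  Differentiating Wick's expansion with respect
to the contraction $z$, and rewriting the second of Eqs.~(\ref{wick}) as an
operator identity, we get
\[
\partial_z\rho=g^{-1}(b^\dagger Y-Yb^\dagger)+\mathrm{h.c.},\qquad
(1-v)b\rho-v\rho b=gzY .
\]
The first relation gives
$\partial_z\delta=(2/g)\,\mathrm{Re}\sum Y_{ij}b_{ij}^*\ln(p_j/p_i)$.  Since
$\mathrm{tr}(Yb^\dagger)=0$, the argument of the logarithm may be
multiplied by $(1-v)/v$.  The second relation eliminates $b_{ij}$, and it
shows that $Y_{ij}=0$ whenever $(1-v)p_j=vp_i$.  Then (\ref{log}) gives
$\partial\delta/\partial c=\int(G/E_v)\,du$.  Adding the two parts and
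using (\ref{GH}) proves (\ref{rate}).

For fermions these are calculations with finite positive definite matrices.
For bosons they are justified as follows.  By step (1), the characteristic
function of each state $\rho_t$ on the path, before or after scattering, is
a sum of polynomials times nondegenerate Gaussians, smooth in $t$.  So
$\rho_t$ is differentiable in trace norm even after multiplication by
powers of $\mathcal N$, which denotes one plus the total number operator.
Also $\rho_t$ exceeds a fixed positive multiple of $\tau_t\otimes1_R$,
where $\tau_t$ is Gaussian with no zero eigenvalue.  Operator monotonicity
gives, locally uniformly in $t$,
\[
0\le-\ln\rho_t\le\mathrm{const}\cdot\mathcal N,\qquad
\rho_t^{-\xi}\le\mathrm{const}\cdot\tau_t^{-\xi}\quad(0<\xi<1).
\]
The first bound, with the Cauchy-Schwarz inequality, makes all the sums
above absolutely convergent.  The second, for small $\xi$, makes
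$\ln\rho_t$ uniformly integrable in each vector of bounded particle number.
Hence $\mathcal N^{-1/2}(\ln\rho_t)\mathcal N^{-1/2}$ is bounded and weakly
continuous.  By positivity of relative entropy, $S(\rho_s)-S(\rho_t)$ lies
between $\mathrm{tr}[(\rho_t-\rho_s)\ln\rho_s]$ and
$\mathrm{tr}[(\rho_t-\rho_s)\ln\rho_t]$.  Dividing by $t-s$ yields the
derivative used above.

Now integrate (\ref{rate}) with $c^0=0$ out to $t=\infty$, where the
deficit vanishes.  Along this path (\ref{stam}) gives
$e^{-t}C\le Z\le e^{-t}(C+\theta Z_\rho)$, with $\rho$ again the original
state.  The result is
\begin{equation}
D_n[C]\ \le\ \delta(\rho_{\theta,c})\ \le\ D_n[C+\theta Z_\rho].
\label{sandwich}
\end{equation}
At $\theta=0$ this shows that the Gaussian states have $\delta=D_n[C]$ and
$\delta'=D_{n'}[\eta C]$.  With one partner they approach the value
$W(\lambda)$, the case $v=1/2$ following by continuity.  It remains to show
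that no state does better.

\medskip\noindent
(5) {\it Deformation to a Gaussian state.}
Let $W^*$ be the supremum of $D_{n'}[\eta C]-\lambda D_n[C]$ over all
admissible $C$.  We show that $\delta'-\lambda\delta\le W^*$.

Fix small $\epsilon,h>0$.  There is a finite set of values $v_\nu$ such
that every admissible $Z$ has an approximation
$C^0=\sum c_\nu^0/E_{v_\nu}$, with $c_\nu^0\ge0$, obeying
\begin{equation}
C^0\le Z,\qquad \int_0^1\frac{Z-C^0}{L}\,du\le h .
\label{grid}
\end{equation}
To construct it, first discard the part of $\mu$ near $v=0$ and $v=1$.  The
error is uniformly small, because $\int d\mu/[v(1-v)]$ is bounded and
$v(1-v)\int du/E_v$ tends to zero at both ends.  Then move the rest of
$\mu$ to the nearest points of a fine grid, and multiply it by a constant
slightly less than one.

Use these $v_\nu$ for the partners.  For small $\zeta>0$, let $\mathcal K$
be the compact set of $(\theta,c)$ with
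\begin{gather*}
0\le\theta\le1-\epsilon,\qquad c_\nu\ge\zeta\theta,\\
C(0)\le(1-\epsilon-\theta)n,\qquad C(1)\le(1-\epsilon-\theta)(1\pm n).
\end{gather*}
On $\mathcal K$, (\ref{stam}) and (\ref{contract}) give
$Z\le C+\theta Z_\rho\le(1-\epsilon)L$ and $L'-w^2Z'\ge\epsilon\eta L$.

The continuous function $\delta'-\lambda\delta-\epsilon\theta$ has a
maximum on $\mathcal K$.  Suppose that $\theta>0$ there, so that every
$c_\nu>0$.  Choose $C^0$ as in (\ref{grid}) for the function $Z$ at that
point.  The path of step (4) stays in $\mathcal K$, because $c^0_\nu\ge0$
and $C^0\le(1-\epsilon)L$.  At its start, (\ref{rate}), (\ref{contract}),
and (\ref{grid}) give
\[
\frac{d\delta}{dt}\le0,\qquad
\frac{d\delta'}{dt}=\int_0^1\frac{\eta C^0-Z'}{L'-w^2Z'}\,du
\ge-\frac{h}{\epsilon}.
\]
The function cannot increase from its maximum, so
$\epsilon\theta\le h/\epsilon$.  Thus in every case
$\theta\le h/\epsilon^2$ at the maximum.

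At that point, (\ref{sandwich}) gives $\delta\ge D_n[C]$ and
\[
\delta'\le D_{n'}[\eta(C+\theta Z_\rho)]\le D_{n'}[\eta C]+\theta/\epsilon .
\]
The last step uses $Z_\rho\le L$ and the fact that the integrand of
$D_{n'}$ has slope at most $1/(\epsilon\eta L)$ in this range.  It follows
that everywhere on $\mathcal K$,
\[
\delta'-\lambda\delta\le W^*+h/\epsilon^3+\epsilon .
\]
Apply this at $\theta=1-2\epsilon$, $c_\nu=\zeta\theta$.  First let
$\zeta\to0$, which decouples the partners, then $h\to0$, and finally
$\epsilon\to0$.  This gives $\delta'-\lambda\delta\le W^*$ for the original
state.

\medskip\noindent
(6) {\it One partner is enough.}
Let $0<\lambda<1$.  The measures allowed in (\ref{adm}) form a weakly
compact set.  On it $D_{n'}[\eta C]$ is continuous by bounded convergence,
and $D_n[C]$ is lower semicontinuous by Fatou's lemma.  So some measure
$\mu$, with function $C$, attains $W^*$.  Suppose its support contains two
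distinct points $v_1$ and $v_2$ of $(0,1)$.

By monotone convergence, the derivative of the objective toward another
admissible function $C_1$ is $\int(C_1-C)\phi\,du$, where
\[
\phi=\frac{\eta}{L'-\eta w^2C}-\frac{\lambda}{L-w^2C}.
\]
This derivative is never positive.  Taking $C_1=0$ shows that $\phi$ is
integrable, since $C$ is bounded away from zero.  Thus $\mu$ maximizes a
linear functional subject to the two constraints in (\ref{adm}), which the
zero measure satisfies strictly.  There are therefore Lagrange multipliers
$\alpha,\beta\ge0$ such that
\begin{equation}
\int\frac{d\chi(u)}{E_v(u)}\equiv
\int_0^1\frac{\phi\,du}{E_v}-\frac{\alpha}{v}-\frac{\beta}{1-v}\ \le\ 0
\qquad(0<v<1),
\label{kkt}
\end{equation}
with equality on the support of $\mu$.  Here the signed measure $\chi$ is
$\phi\,du$ together with point masses $-\alpha$ at $u=0$ and $-\beta$ at
$u=1$.

The left side of (\ref{kkt}) has double zeros at $v_1$ and $v_2$.  So
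$\chi$ annihilates $1/E_{v_i}$ and $(1-2u)/E_{v_i}^2$ for $i=1,2$.  These
four functions span all functions $\Pi(u)/(E_{v_1}^2E_{v_2}^2)$ in which
$\Pi$ is a polynomial of degree at most three.

On the other hand, $\phi$ has the sign of
$\eta L-\lambda L'-\eta(1-\lambda)w^2C$.  This is strictly concave, because
$w^2/E_v$ is strictly convex in $u$, except for bosons at $v=1/2$, where it
is constant.  So $\phi$ is positive on an interval $(u_1,u_2)\subset[0,1]$,
possibly empty, and negative almost everywhere else.  Take
$\Pi=(u-u_1)(u_2-u)$, or $\Pi=-1$ if the interval is empty.  Then
$\int\Pi\,d\chi/(E_{v_1}^2E_{v_2}^2)>0$, a contradiction.

Hence $\mu$ is supported on at most one point.  Since $D_n[tC]\to D_n[C]$
as $t$ increases to $1$, the strict inequality on $c$ in (\ref{W}) does not
matter, and $W^*=W(\lambda)$.  The cases $\lambda=0$ and $\lambda=1$ of
(\ref{one}) follow by continuity, because the deficits are bounded.  This
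completes the proof.

\section{Rotation and Evaporation}

Any finite set of modes may be singled out as $I$, and scattering the
others afterward cannot lower $S$ \cite{FP}.  Each partial wave has
$1/(2\pi)$ modes per unit time and frequency.  So the case $\lambda_k=1$ of
the theorem gives, for any state with the incoming spectrum $n$,
\begin{equation}
\frac{dS}{dt}\ \ge\ \frac{1}{2\pi}\sum\int\sigma(n)\,d\omega ,
\label{flux}
\end{equation}
where the sum is over species, angular quantum numbers, and polarizations.
Independent thermal modes give equality, and by (\ref{linear}) every
deficit adds a positive amount.  The rates $dM/dt$, $dJ/dt$, and $dQ/dt$ of
the hole are the same integral with $\sigma$ replaced by $\omega(n-n')$,
$m(n-n')$, and $q(n-n')$.  Minimizing (\ref{flux}) at fixed values of these
three rates therefore gives the strongest GSL that refers only to the
macroscopic history of the hole.  Two cases can be made explicit.

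Frolov and Page \cite{FP} observed that superradiance prevents $S$ from
staying constant.  To see how fast it must grow, take a superradiant mode,
and put $n_0=1/(e^{|x|}-1)$ and $n_t=e^t(n+n_0+1)-n_0-1$.  This runs from
$n$ at $t=0$ to $n'$ at $t=\ln\eta$, so
\[
\sigma(n)=\int_0^{\ln\eta}(n_t+n_0+1)
\left[\ln\Big(1+\frac1{n_t}\Big)+\ln\Big(1+\frac1{n_0}\Big)\right]dt .
\]
Since $\ln(1+1/n)\ge1/(n+\frac12)$, the integrand is at least $4$.  For the
particular choice $n=n_0$, the square bracket is at most $2|x|$.  Hence
\begin{equation}
4\ln(1+|\Gamma|)\ \le\ \inf_n\sigma(n)\ \le\
2|\Gamma|\,|x|\coth(|x|/2),
\label{two}
\end{equation}
and whatever radiation is sent in from far away,
\begin{equation}
\frac{dS}{dt}\ \ge\ \frac{2}{\pi}\sum_{\mathrm{bosons}}
\int_{x<0}\ln(1+|\Gamma|)\,d\omega .
\label{floor}
\end{equation}

The coefficient in (\ref{floor}) is the best possible.  The two sides of
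(\ref{two}) agree when $|\Gamma|$ and $|x|$ are small, as they are for slow
rotation, and every other mode has $\sigma=0$ at $n=n_T\equiv1/(e^x\mp1)$.

For example, take photons and gravitons around a Kerr hole with
$0<a_*\ll1$, where $a_*=J/M^2$ and $\Omega\simeq a_*/(4M)$.  In the
low-frequency absorption probabilities of \cite{Page76}, the leading term
comes from the two photon polarizations with $l=m=1$, each with
$\Gamma\simeq\frac{64}{9}M^4\omega^3(\omega-\Omega)$.  To leading order in
$a_*$, the least possible rate is then
\begin{equation}
\left(\frac{dS}{dt}\right)_{\min}
\simeq\frac{64}{45\pi}M^4\Omega^5\simeq\frac{a_*^5}{720\pi M}.
\end{equation}

For a Schwarzschild hole with neutral massless fields, there is no floor,
but there is a cost for losing mass.  Both $\sigma$ and $d\sigma/dn$ vanish
at $n_T$.  A mode carries net energy outward only if $n<n_T$, and then
$n<n'<n_T$.  Since $n(1\pm n)$ increases over this range,
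\[
\frac{d^2\sigma}{dn^2}=\frac{1}{n(1\pm n)}-\frac{\eta^2}{n'(1\pm n')}
\ \ge\ \frac{\Gamma(2-\Gamma)}{n_T(1\pm n_T)} .
\]
Using $n'-n=\Gamma(n_T-n)$, we get $\sigma\ge(n'-n)^2/B$ for these modes,
with $B=2\Gamma n_T(1\pm n_T)/(2-\Gamma)$.  The Cauchy-Schwarz inequality
and (\ref{flux}) then show that whenever $dM/dt\le0$,
\begin{equation}
\frac{dS}{dt}\ \ge\ \frac{M^3}{K}\left(\frac{dM}{dt}\right)^2,\qquad
K\equiv\frac{M^3}{2\pi}\sum\int\omega^2B\,d\omega .
\end{equation}
The number $K$ depends only on the species present.  The bound is
approached in slow evaporation by taking $n'-n$ proportional to $\omega B$
on a large set of modes.  A second use of the Cauchy-Schwarz inequality,
familiar from finite-time thermodynamics \cite{SB}, shows that reducing the
mass from $M_0$ to $M_1$ in a time $t$ produces at least
\begin{equation}
\Delta S\ \ge\ \frac{4\,(M_0^{5/2}-M_1^{5/2})^2}{25\,K\,t}.
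\end{equation}

These results keep three assumptions of the emission formulae in
\cite{Page06}: (1) The hole is quasistationary.  (2) The semiclassical
approximation holds.  (3) The fields propagate freely between the hole and
the distant region, with no mirrors or other apparatus near the horizon.
Wall's theorem \cite{Wall} gives the sign of $\Delta S$ in a wider setting,
and the corresponding minimum for interacting fields or between nearby
horizon slices is not determined here.

\end{document}
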